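\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sph}{S^{n-1}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title{An Elementary Proof that Few Nonnegative Polynomials
are Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blekherman proved that, in a fixed degree greater than $2$ and in
many variables, a base of the cone of sums of squares has much
smaller volume than the corresponding base of the cone of
nonnegative forms. We give a short self-contained proof of both of
his volume estimates, with better constants. The bound for sums of
squares comes from a new argument, which consists of translating a
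random Gram matrix and computing one variance. It needs no mean
width, no high moments and no reverse H\"older inequality.
\end{abstract}

\section{Introduction}

Write $P_{n,d}$ for the space of real forms of degree $d$ in $n$
variables, where $n\geq 2$. Hilbert \cite{hilbert} found that
$P_{n,2k}$ contains a nonnegative form which is not a sum of squares,
unless $n=2$, $k=1$ or $(n,k)=(3,2)$. Blekherman \cite{ble03} showed
that for fixed $k\geq 2$ and large $n$ such forms make up nearly all
of the nonnegative cone. He cut both cones by the hyperplane of forms
with average $1$ on the unit sphere and compared each section with a
ball of the same volume. The radius of this ball is at least of order
$n^{-1/2}$ for nonnegative forms, and at most of order $n^{-k/2}$ for
sums of squares. Since sums of squares are the usual tractable
substitute for nonnegativity in optimization, the theorem measures
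how much this substitution loses.

The bound for sums of squares is the harder half. Its proof in
\cite{ble03} rests on three outside results. Urysohn's inequality
replaces the volume by the mean width, which is the average of a
maximum over the unit sphere of $P_{n,k}$. An inequality of Barvinok
\cite{barv} replaces this maximum by a moment of order
$2\dim P_{n,k}$. The moment is then controlled by Duoandikoetxea's
reverse H\"older inequality \cite{duo}, which compares the $L^4$ and
$L^2$ norms of a form uniformly in $n$. The argument was reviewed by
Barvinok and Blekherman \cite{orbits}, and extended to other spaces
of forms by Erg\"ur \cite{ergur}, by Klep, McCullough, \v{S}ivic and
Zalar \cite{kmsz}, and by Klep, \v{S}ivic and Zalar \cite{ksz}. All
the proofs known to us pass through the mean width.

We remove all three steps. Choose a positive semidefinite Gram matrix
with density proportional to $e^{-\tr}$. A variance computation shows
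that the resulting sum of squares is nearly constant on the sphere.
On the other hand, translation by a fixed positive semidefinite
matrix multiplies probabilities by an explicit factor. These two
facts produce one small random ball that catches each normalized sum
of squares with a guaranteed probability, and Fubini's theorem then
bounds the volume.

The ingredients have their own history. Gram matrices of sums of
squares are treated by Choi, Lam and Reznick \cite{clr}. Our random
matrix has a classical Wishart distribution, which Do\u{g}an, Leake
and Ravichandran \cite{dlr} used to approximate volumes of sections
of the positive semidefinite cone. The translation step is a version
for cones of the idea behind the inequality of Rogers and Shephard
\cite{rs} for sections and projections: a convex body with one large
fiber has a small shadow. For nonnegative forms we claim no new idea.
We follow \cite{ble03} and \cite{barv}, shorten the computation, and
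include the one-line proof of the case of Barvinok's inequality that
is needed there. None of the cited results is assumed below.

\section{Main Theorems}

We keep the setting of \cite{ble03}. Throughout, $n\geq 2$ and
$k\geq 1$. Let $\sigma$ be the uniform probability measure on $\sph$.
Each space $P_{n,d}$ carries the Euclidean norm and the maximum norm
\[
\|f\|_2=\Bigl(\int_{\sph}f^2\,d\sigma\Bigr)^{1/2},
\qquad
\|f\|_\infty=\max_{x\in\sph}|f(x)|.
\]
Let $M\subset P_{n,2k}$ consist of the forms with $\int f\,d\sigma=0$,
and let $B_M$ and $S_M$ be its Euclidean unit ball and unit sphere.
Put
\[
N=\dim P_{n,k}=\binom{n+k-1}{k},
\qquad
D=\dim M=\binom{n+2k-1}{2k}-1\geq 2.
\]
With $r^{2k}=(x_1^2+\dots+x_n^2)^k$, the bodies to be compared are
\begin{align*}
\widetilde{C}&=\{f\in M \mid f+r^{2k}\text{ is nonnegative}\},\\
\widetilde{Sq}&=\{f\in M \mid f+r^{2k}
\text{ is a sum of squares of forms in }P_{n,k}\}.
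\end{align*}

\begin{theorem}\label{lower}
The nonnegative forms satisfy
\[
\biggl(\frac{\Vol\widetilde{C}}{\Vol B_M}\biggr)^{1/D}
\geq\frac{1}{\sqrt{4k+2}}\,n^{-1/2}.
\]
\end{theorem}

\begin{theorem}\label{upper}
The sums of squares satisfy
\[
\biggl(\frac{\Vol\widetilde{Sq}}{\Vol B_M}\biggr)^{1/D}
\leq\frac{4N^{3/2}}{D}
\leq\frac{6\,(2k)!}{(k!)^{3/2}}\,n^{-k/2}.
\]
\end{theorem}

Dividing one estimate by the other compares the two cones.

\begin{cor}\label{ratio}
We have
\[
\biggl(\frac{\Vol\widetilde{C}}{\Vol\widetilde{Sq}}\biggr)^{1/D}
\geq c(k)\,n^{(k-1)/2},
\qquad
c(k)=\frac{(k!)^{3/2}}{6\,(2k)!\,\sqrt{4k+2}}.
\]
\end{cor}

The constants in Theorems 2.1 and 2.2 of \cite{ble03} are
$1/(2\sqrt{4k+2})$ and $4^{2k}\sqrt{24}\,(2k)!/k!$ respectively. The
statements above therefore imply those two theorems, and Corollary
2.3 of \cite{ble03}, for all $n$ and $k$.

Both proofs use the following standard identity. Suppose that a
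subspace $V\subseteq P_{n,d}$ is invariant under rotations of the
variables and has an orthonormal basis $(u_i)$. Then for every
$x\in\sph$,
\begin{equation}\label{kernel}
\sum_i u_i(x)^2=\max_{h\in V,\ \|h\|_2\leq 1}h(x)^2=\dim V.
\end{equation}
Indeed, the first equality is the Cauchy--Schwarz inequality. By
invariance the maximum does not depend on $x$, and integrating the
sum over $\sph$ gives its value.

\section{Volumes of Nonnegative Polynomials}

Here we establish Theorem \ref{lower}. Let $\mu$ be the uniform
probability measure on $S_M$. Every $f\in M$ with $\|f\|_\infty\leq1$
belongs to $\widetilde{C}$. Polar coordinates and Jensen's inequality
for the convex function $t\mapsto t^{-D/(2n)}$ thus give
\[
\frac{\Vol\widetilde{C}}{\Vol B_M}
\geq\int_{S_M}\|f\|_\infty^{-D}\,d\mu
\geq\biggl(\int_{S_M}\|f\|_\infty^{2n}\,d\mu\biggr)^{-D/(2n)}.
\]
So Theorem \ref{lower} is a consequence of the next bound.

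\begin{theorem}
We have
$\displaystyle\int_{S_M}\|f\|_\infty^{2n}\,d\mu
\leq\bigl((4k+2)n\bigr)^n$.
\end{theorem}

\begin{proof}
Let $m=\dim P_{n,2kn}$. For $f\in M$, apply \eqref{kernel} with
$V=P_{n,2kn}$ to the form $f^n$. This gives Barvinok's inequality
\[
\|f\|_\infty^{2n}\leq m\int_{\sph}f^{2n}\,d\sigma.
\]
Let $G$ be a standard Gaussian vector in $M$. By \eqref{kernel} with
$V=M$, each value $G(x)$ with $x\in\sph$ is a centered normal
variable of variance $D$. Hence
\[
\E\|G\|_\infty^{2n}\leq m\,(2n-1)!!\,D^n.
\]
The direction of $G$ has law $\mu$ and is independent of $\|G\|_2$,
while $\E\|G\|_2^{2n}\geq(\E\|G\|_2^2)^n=D^n$. The integral in the
theorem is therefore at most $m\,(2n-1)!!$. It remains to multiply
the inequalities
\[
m=\binom{2kn+n-1}{n-1}\leq\binom{2kn+n}{n}
\leq\frac{((2k+1)n)^n}{n!}
\]
and $(2n-1)!!\leq 2^n\,n!$.
\end{proof}

\section{Volumes of Sums of Squares}\label{squares}

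We turn to Theorem \ref{upper}. Arrange an orthonormal basis of
$P_{n,k}$ in a column $u=(u_1,\dots,u_N)^T$. For a real symmetric
$N\times N$ matrix $A$, the form $u^TAu$ has integral $\tr A$ over
$\sph$. Thus
\[
\Phi(A)=u^TAu-(\tr A)\,r^{2k}
\]
defines a linear map into $M$. Since
$\sum_j(c_j^Tu)^2=u^T\bigl(\sum_jc_jc_j^T\bigr)u$, the sums of squares
are exactly the forms $u^TQu$ with $Q$ positive semidefinite, and so
\[
\widetilde{Sq}=\{\Phi(Q)\mid Q\succeq0,\ \tr Q=1\}.
\]

Let $X$ be a random symmetric matrix whose density is proportional to
$e^{-\tr A}$ on the cone $\{A\succeq0\}$ and vanishes elsewhere. The
entries of a matrix in this cone are bounded in absolute value by its
trace, so the density is integrable and has finite moments. Set
\[
\rho=\bigl(2\,\E\|\Phi(X)\|_2^2\bigr)^{1/2},
\qquad
\Omega=\{A\succeq0\mid\|\Phi(A)\|_2\leq\rho\}.
\]
By Markov's inequality, $\Prob(X\in\Omega)\geq 1/2$.

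Take any $f\in\widetilde{Sq}$ and write $f=\Phi(Q)$ with $Q\succeq0$
and $\tr Q=1$. Translation by $DQ$ keeps $\Omega$ inside the cone,
preserves Lebesgue measure, and multiplies the density by $e^{-D}$.
Consequently
\[
\Prob\bigl(\|\Phi(X)-Df\|_2\leq\rho\bigr)
\geq\Prob(X\in\Omega+DQ)
=e^{-D}\,\Prob(X\in\Omega)\geq\tfrac12e^{-D}.
\]
In other words, the random ball in $M$ with center $\Phi(X)/D$ and
radius $\rho/D$ contains any given point of $\widetilde{Sq}$ with
probability at least $\frac12e^{-D}$. Integrating over
$f\in\widetilde{Sq}$ and using Fubini's theorem, we get
\[
\tfrac12e^{-D}\Vol\widetilde{Sq}\leq(\rho/D)^D\Vol B_M.
\]
As $2^{1/D}e\leq\sqrt2\,e<4$, this yields
\begin{equation}\label{reduction}
\biggl(\frac{\Vol\widetilde{Sq}}{\Vol B_M}\biggr)^{1/D}
\leq\frac{4\rho}{D}.
\end{equation}
The number $\rho$ can be found exactly.

\begin{theorem}\label{variance}
We have $\rho^2=N^3-N$.
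\end{theorem}

\begin{proof}
The positive semidefinite matrices with a given positive diagonal
$(t_1,\dots,t_N)$ are obtained from those with diagonal $(1,\dots,1)$
by multiplying the $(i,j)$ entry by $\sqrt{t_it_j}$. Their volume is
thus proportional to $\prod_{i<j}\sqrt{t_it_j}=\prod_it_i^{(N-1)/2}$,
and the diagonal of $X$ has density proportional to
\[
\prod_{i=1}^Nt_i^{(N-1)/2}e^{-t_i}.
\]
So $X_{11},\dots,X_{NN}$ are independent gamma variables, each with
mean and variance $(N+1)/2$.

Fix $x\in\sph$. By \eqref{kernel}, the vector $u(x)\in\mathbb{R}^N$
has length $\sqrt N$. Conjugation by an orthogonal matrix preserves
the cone, the trace and Lebesgue measure, and hence the law of $X$.
Rotating $u(x)$ to the first coordinate axis, we see that
$\Phi(X)(x)=u(x)^TXu(x)-\tr X$ has the same law as
\[
NX_{11}-\tr X=(N-1)X_{11}-X_{22}-\dots-X_{NN}.
\]
This variable has mean $0$ and variance
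\[
\bigl((N-1)^2+(N-1)\bigr)\,\frac{N+1}{2}=\frac{N^3-N}{2}.
\]
Averaging over $x\in\sph$ gives $\E\|\Phi(X)\|_2^2=(N^3-N)/2$.
\end{proof}

Together with \eqref{reduction}, this proves the first inequality of
Theorem \ref{upper}. For the second, note that
$k!\,N=n(n+1)\cdots(n+k-1)\geq n^k$ and
\[
\tfrac32D\geq D+1=\frac{n(n+1)\cdots(n+2k-1)}{(2k)!}
\geq\frac{(k!\,N)^2}{(2k)!}.
\]
It follows that
\[
\frac{4N^{3/2}}{D}\leq\frac{6\,(2k)!}{(k!)^2\sqrt N}
\leq\frac{6\,(2k)!}{(k!)^{3/2}}\,n^{-k/2},
\]
and Theorem \ref{upper} is proved. \qed

\section{Remarks}

For fixed $k$, the exponents of $n$ in Theorems \ref{lower} and
\ref{upper} are optimal, as Blekherman showed in the expanded version
\cite{ble06} of his paper. We have not tried to optimize the
constants.

Section \ref{squares} uses the geometry of the sphere only through
\eqref{kernel}. Suppose that a compact group acts transitively on a
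space, with invariant probability measure $\sigma$. Let $V$ be an
invariant $N$-dimensional space of continuous real functions on it,
and suppose that the products of pairs of elements of $V$ span a
space of dimension $D+1\geq3$. Then the same proof, with the constant
$1$ in place of $r^{2k}$, gives the bound $4N^{3/2}/D$ for sums of
squares from $V$. This includes products of spheres, studied in
\cite{ergur,kmsz}, and pairs of orthonormal vectors, for which a new
reverse H\"older inequality was a key step in \cite{ksz}.

\begin{thebibliography}{99}

\bibitem{barv} A.~Barvinok, Estimating $L^\infty$ norms by $L^{2k}$
norms for functions on orbits, \emph{Found. Comput. Math.} \textbf{2}
(2002), 393--412.

\bibitem{orbits} A.~Barvinok and G.~Blekherman, Convex geometry of
orbits, in \emph{Combinatorial and Computational Geometry}, MSRI
Publications 52, 2005; arXiv:math/0312268.

\bibitem{ble03} G.~Blekherman, There are significantly more
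nonnegative polynomials than sums of squares, arXiv:math/0309130,
2003.

\bibitem{ble06} G.~Blekherman, There are significantly more
nonnegative polynomials than sums of squares, \emph{Israel J. Math.}
\textbf{153} (2006), 355--380; see also arXiv:math/0402158.

\bibitem{clr} M.~D.~Choi, T.~Y.~Lam and B.~Reznick, Sums of squares of
real polynomials, \emph{Proc. Sympos. Pure Math.} \textbf{58}, Part 2
(1995), 103--126.

\bibitem{dlr} M.~L.~Do\u{g}an, J.~Leake and M.~Ravichandran,
Deterministic approximation algorithms for volumes of spectrahedra,
arXiv:2211.12541.

\bibitem{duo} J.~Duoandikoetxea, Reverse H\"older inequalities for
spherical harmonics, \emph{Proc. Amer. Math. Soc.} \textbf{101}
(1987), 487--491.

\bibitem{ergur} A.~A.~Erg\"ur, Multihomogenous nonnegative polynomials
and sums of squares, arXiv:1601.04623.

\bibitem{hilbert} D.~Hilbert, \"Uber die Darstellung definiter Formen
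als Summe von Formenquadraten, \emph{Math. Ann.} \textbf{32} (1888),
342--350.

\bibitem{kmsz} I.~Klep, S.~McCullough, K.~\v{S}ivic and A.~Zalar,
There are many more positive maps than completely positive maps,
arXiv:1611.02838.

\bibitem{ksz} I.~Klep, K.~\v{S}ivic and A.~Zalar, Cross-positive
linear maps, positive polynomials and sums of squares,
arXiv:2401.17425.

\bibitem{rs} C.~A.~Rogers and G.~C.~Shephard, Convex bodies associated
with a given convex body, \emph{J. London Math. Soc.} \textbf{33}
(1958), 270--281.

\end{thebibliography}
\end{document}
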